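\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\renewcommand\Re{\Real}
\renewcommand\Im{\Imag}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\sgn{sgn}

\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\BB{\mathbb B}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\fra{\mathfrak a}
\newcommand\frd{\mathfrak d}
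\newcommand\frh{\mathfrak h}
\newcommand\frr{\mathfrak r}
\newcommand\frs{\mathfrak s}
\newcommand\frt{\mathfrak t}
\newcommand\ov{\overline}
\newcommand\sigmaess{\sigma_{\rm ess}}
\newcommand\lae{\lambda_{\rm e}}
\newcommand\condA{{\rm\textbf{(A)}}}

\begin{document}

\title[The spectral enclosure for $J$-self-adjoint matrices]{A short proof
of the spectral enclosure for unbounded $J$-self-adjoint block operator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of M.~Langer and M.~Strauss
that encloses the spectrum of an unbounded $J$-self-adjoint block operator matrix
and gives a condition for this spectrum to be real.  The proof consists of a
factorisation and one application of the Cauchy--Schwarz inequality to the second
Schur complement.  We also deduce their variational principle for real eigenvalues
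from the classical min-max principle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Suppose that $A$ and $D$ are self-adjoint operators in Hilbert spaces $\cH_1$
and $\cH_2$, with $A$ bounded from below and $D$ bounded from above, and that $B$
acts from $\cH_2$ to $\cH_1$.  The block operator matrix
\begin{equation}\label{M0}
  \cM_0 := \begin{pmatrix} A & B \\ -B^* & D \end{pmatrix}
\end{equation}
becomes symmetric after multiplication by $J=\diag(I,-I)$, but its closure $\cM$
can have non-real spectrum.  For upper dominant and for diagonally dominant matrices
of this form, in which all entries may be unbounded, M.~Langer and M.~Strauss
\cite[Theorem~4.13]{LS17} proved that $\sigma(\cM)$ lies in an explicit set $\BB$.
This set is the union of two real intervals if a certain condition \condA{} holds,
and the union of an interval and a rectangle otherwise.  Our purpose is to give a
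simpler proof of this theorem; see Theorem~\ref{th:main}.

The proof in \cite{LS17} rests on the quadratic numerical range from \cite{LT98}.
It starts from the $J$-self-adjointness of $\cM$, constructs the first Schur
complement by means of forms, and analyses approximate eigensequences.  This shows
that the spectrum, apart from an exceptional interval, lies in the closure of the
quadratic numerical range.  The latter is then located by a study of the eigenvalues
of a family of $2\times2$ matrices.  Further enclosures were obtained in
\cite{GLMPT20} for bounded $B$, and in \cite{P23} for the non-real spectrum of
diagonally dominant matrices in terms of relative operator bounds.  Neither paper
covers the upper dominant case with unbounded $B$.

We work instead with the second Schur complement
\[
  T(z) = D-z+\ov{B^*(A-z)^{-1}B}.
\]
It is defined at every point that has to be excluded from the spectrum, because
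$[\min\sigma(A),\infty)\subset\BB$.  Moreover, it is a bounded perturbation of $D$,
so that its ordinary numerical range controls its spectrum.  The Cauchy--Schwarz
inequality locates this numerical range in two lines.  No quadratic numerical range,
Krein space theory or approximate eigenvectors of $\cM$ are needed, and the two
kinds of dominance are treated together.

The general tools are well known.  The Frobenius--Schur factorisation in
Lemma~\ref{le:fact} is that of \cite{ALMS94}; see also \cite[Section~2.2]{T08}.
Numerical ranges of Schur complements have been used for spectral enclosures in,
e.g.\ \cite{GT22,T08} and in the proof of \cite[Theorem~4.1]{P23}.  The test vector
in Proposition~\ref{pr:key} is the counterpart, for the second Schur complement, of
the one in \cite[Lemma~3.5]{LLT02} and \cite[Lemma~5.8]{LS17}.  What we add is the
observation that the estimate \eqref{key} already yields the whole set $\BB$.

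The paper is arranged as follows.  Section~\ref{sec:matrix} introduces $\cM$ and
$T(z)$, and Section~\ref{sec:encl} contains the proof of the enclosure.
Section~\ref{sec:var} is a supplement on which that proof does not depend.  There
we give a direct proof of the other principal result of \cite{LS17}, the variational
principle for eigenvalues.  No result from the papers mentioned above is used in
the proofs.

\medskip

\textbf{Notation.}
Hilbert spaces are complex and non-zero, and inner products are linear in the first
argument.  A closed operator is called \emph{invertible} if it has a bounded,
everywhere defined inverse.  We write $\sigma(L)$ and $\rho(L)$ for the spectrum and
the resolvent set of $L$, and $\sigmaess(L)$ for the set of $z$ such that $L-z$ is
not Fredholm.  For real $t$ we put $(t)_+:=\max\{t,0\}$.

\section{The operator matrix and its second Schur complement}\label{sec:matrix}

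\noindent
Let $A$ and $D$ be as in the introduction, with closed forms $\fra$ and $\frd$, and
let $B$ be densely defined and closable.  Put
\[
  \alpha_- := \min\sigma(A), \qquad \delta_+ := \max\sigma(D), \qquad
  \delta_- := \inf\sigma(D) \ge -\infty.
\]
The following hypothesis is in force in the rest of the paper.

\begin{assumption}\label{assump}
The inclusion $\dom(\fra)\subset\dom(B^*)$ holds, and $\cD:=\dom(B)\cap\dom(D)$ is
a core for $D$.
\end{assumption}

This covers both cases of \cite[Assumption~2.1]{LS17}.  In each of them
$\dom(\fra)\subset\dom(B^*)$.  In case (I) one requires in addition that $\dom(B)$
be contained in $\dom(D)$ and be a core for $D$.  In case (II) one requires
$\dom(\frd)\subset\dom(B)$, so that $\cD=\dom(D)$.  The natural domain of the
matrix \eqref{M0} is $\dom(A)\times\cD$.

For $\nu<\alpha_-$ the operator $G:=B^*(A-\nu)^{-1/2}$ is closed and everywhere
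defined, hence bounded.  Consequently there are $a\in\RR$ and $b\ge0$ with
\begin{equation}\label{ab}
  \|B^*x\|^2 \le a\|x\|^2+b\fra[x], \qquad x\in\dom(\fra).
\end{equation}
We fix an arbitrary such pair.  The infimum of the right-hand side over unit vectors
is $a+b\alpha_-$, and so $a+b\alpha_-\ge0$.

For $z\in\rho(A)$ the operators
\[
  F(z) := B^*(A-z)^{-1}, \qquad K(z) := G(A-\nu)(A-z)^{-1}G^*
\]
are also bounded and everywhere defined.  If $y\in\dom(B)$, then
$G^*y=(A-\nu)^{-1/2}By$ and
\begin{equation}\label{FK}
  F(\ov z)^*y = (A-z)^{-1}By, \qquad K(z)y = B^*(A-z)^{-1}By.
\end{equation}
The \emph{second Schur complement} is $T(z):=D-z+K(z)$ with domain $\dom(D)$.
Since $K(z)$ is bounded, $T(z)$ is closed, $\cD$ is a core for $T(z)$, and
$\dom(T(z)^*)=\dom(D)$.

\begin{lemma}\label{le:fact}
The operator $\cM_0$ is closable, and for $z\in\rho(A)$ its closure $\cM$ satisfies
\begin{equation}\label{fact}
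  \cM-z = \begin{pmatrix} I & 0 \\ -F(z) & I \end{pmatrix}
  \begin{pmatrix} A-z & 0 \\ 0 & T(z) \end{pmatrix}
  \begin{pmatrix} I & F(\ov z)^* \\ 0 & I \end{pmatrix}.
\end{equation}
In particular, $z\in\rho(\cM)$ if\, $T(z)$ is invertible.
\end{lemma}

\begin{proof}
By \eqref{FK} the last factor maps $\dom(A)\times\cD$ onto itself.  Multiplying
out, we find that \eqref{fact} holds with $\cM_0$ in place of $\cM$ and
$T(z)|_{\cD}$ in place of $T(z)$.  The outer factors are bounded and invertible.
Hence the product is closable, and its closure is obtained by closing the middle
factor.
\end{proof}

\section{The spectral enclosure}\label{sec:encl}

\noindent
We first derive two inequalities for spectral points.  The theorem will follow by
rearranging them.

\begin{proposition}\label{pr:key}
Let $z\in\sigma(\cM)\setminus[\alpha_-,\infty)$.
\begin{enumerate}
\item[\rm(i)]
If $z$ is real, then
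\begin{equation}\label{real}
  \delta_- \le z \le \delta_++b+\frac{(a+bz)_+}{\alpha_--z}\,.
\end{equation}
\item[\rm(ii)]
If $z$ is not real, then there are real numbers $\alpha\ge\alpha_-$ and
$\delta_-\le\delta\le\delta_+$ with
\begin{equation}\label{nonreal}
  \alpha+\delta = 2\Re z, \qquad |\alpha-z|^2 \le a+b\alpha.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For a unit vector $y\in\cD$ put
\[
  x := (A-z)^{-1}By, \qquad r := \|x\|^2, \qquad
  \alpha := \frac{\fra[x]}{\|x\|^2}\,, \qquad \delta := \langle Dy,y\rangle,
\]
with $\alpha:=\alpha_-$ if $x=0$.  Then
$\langle K(z)y,y\rangle=\langle B^*x,y\rangle=\langle x,(A-z)x\rangle=r(\alpha-\ov z)$.
The Cauchy--Schwarz inequality and \eqref{ab} give
$r^2|\alpha-z|^2\le\|B^*x\|^2\le r(a+b\alpha)$.  Thus
\begin{equation}\label{key}
  \langle T(z)y,y\rangle = \delta-z+r(\alpha-\ov z), \qquad
  r|\alpha-z|^2 \le a+b\alpha,
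\end{equation}
where for $r=0$ we have used $a+b\alpha_-\ge0$.

There are unit vectors $y_n\in\cD$ with $\langle T(z)y_n,y_n\rangle\to0$.  Otherwise
$|\langle T(z)y,y\rangle|\ge\varepsilon\|y\|^2$ would hold with some $\varepsilon>0$
on the core $\cD$, and hence on $\dom(T(z))=\dom(T(z)^*)$.  Then $T(z)$ and $T(z)^*$
would both be bounded away from zero, so $T(z)$ would be invertible, contrary to
Lemma~\ref{le:fact}.  The numbers associated with $y_n$ satisfy
\begin{equation}\label{limit}
  \delta_n+r_n(\alpha_n-\ov z) \to z, \qquad
  \alpha_n\ge\alpha_-, \qquad \delta_-\le\delta_n\le\delta_+.
\end{equation}

(i) Here $z<\alpha_-$, and \eqref{real} follows from \eqref{limit} because,
by \eqref{key},
\[
  0 \le r_n(\alpha_n-z) \le \frac{a+b\alpha_n}{\alpha_n-z}
  = b+\frac{a+bz}{\alpha_n-z} \le b+\frac{(a+bz)_+}{\alpha_--z}\,.
\]

(ii) Taking imaginary parts in \eqref{limit} we see that $r_n\to1$.  The inequality
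in \eqref{key} then forces $(\alpha_n)$ to be bounded.  Along a subsequence we have
$\alpha_n\to\alpha$ and, by \eqref{limit}, $\delta_n\to\delta:=2\Re z-\alpha$.
Passing to the limit in \eqref{key} gives \eqref{nonreal}.
\end{proof}

Next we recall the set $\BB$ from \cite[Definition~4.5]{LS17}.

\begin{definition}\label{def:B}
Put
\[
  \Delta := b\delta_++b^2+a, \qquad \varrho := \sqrt{(\Delta)_+}\,, \qquad
  g := \frac{\alpha_--\delta_+}{2}\,.
\]
Condition \condA{} means that at least one of the following holds:
\[
  \text{(A1)}\quad \Delta\le0 \;\text{ and }\; b>0; \hspace*{10ex}
  \text{(A2)}\quad g\ge b+\varrho.
\]
In this case $\mu_+$ denotes $-a/b$ if only (A1) holds, $\alpha_--b-\varrho$ if only
(A2) holds, and the larger of these two numbers if both hold.  Further, let
\begin{align*}
  \mu &:= \delta_++b+\varrho, \qquad \mu_- := \min\{\alpha_-,\delta_-\}, \qquad
  \eta := \sqrt{\bigl(\Delta-((g-b)_+)^2\bigr)_+}\,, \\[0.5ex]
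  \xi_- &:= \max\biggl\{\alpha_--\max\Bigl\{\frac b2,\sqrt{a+b\alpha_-}\Bigr\},\;
  \frac{\alpha_-+\delta_-}{2}\biggr\}.
\end{align*}
With the convention that an endpoint $-\infty$ is omitted from an interval, set
\[
  \BB := \begin{cases}
    [\mu_-,\mu]\cup[\mu_+,\infty) & \text{if \condA{} holds}, \\[0.5ex]
    [\mu_-,\infty)\cup\bigl\{z\in\CC:\xi_-\le\Re z\le\mu,\;|\Im z|\le\eta\bigr\}
    & \text{otherwise}.
  \end{cases}
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~4.13]{LS17}}]\label{th:main}
Under Assumption~{\rm\ref{assump}} one has $\sigma(\cM)\subset\BB$.  In particular,
condition \condA{} implies that the spectrum of $\cM$ is real.
\end{theorem}

\begin{proof}
Let $z\in\sigma(\cM)$.  We have $\mu_-\le\alpha_-$.  Under \condA{} also
$\mu_+\le\alpha_-$, since $a+b\alpha_-\ge0$.  Hence $[\alpha_-,\infty)\subset\BB$,
and we may assume that $z\notin[\alpha_-,\infty)$.

Suppose that $z$ is real.  Then $z\ge\mu_-$ by \eqref{real}, and it remains to show
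that $z\ge\mu_+$ if \condA{} holds and $z>\mu$.  In this situation
$w:=z-\delta_+-b>\varrho\ge0$, so \eqref{real} gives
\[
  0 < w(\alpha_--z) \le a+bz.
\]
Hence $z>-a/b$ if $b>0$.  Subtracting $bw$ we get
$w(\alpha_--b-z)\le\Delta\le\varrho^2$, and therefore $\alpha_--b-z\le\varrho$.
Thus $z\ge\mu_+$.

Suppose now that $z$ is not real.  Take $\alpha,\delta$ as in \eqref{nonreal} and
put $u:=\alpha-\Re z=(\alpha-\delta)/2$.  Then $u\ge g$ and
$u^2+(\Im z)^2\le a+b\alpha$.  Since $\alpha=\delta+2u$, this means that
\[
  (u-b)^2+(\Im z)^2 \le a+b\delta+b^2 \le \Delta.
\]
It follows that $\Re z=\delta+u\le\mu$ and $0<(\Im z)^2\le\Delta-((g-b)_+)^2$.
Hence $|\Im z|\le\eta$, and both (A1) and (A2) fail.  Clearly,
$\Re z\ge(\alpha_-+\delta_-)/2$.  Finally, let $v:=\alpha_--\Re z\le u$.  If
$v>b/2$, then, as $t^2-bt$ increases for $t\ge b/2$,
\[
  v^2-bv \le u^2-bu \le a+b\Re z = a+b\alpha_--bv.
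\]
So $v\le\max\{b/2,\sqrt{a+b\alpha_-}\}$ in any case, which shows that
$\Re z\ge\xi_-$.
\end{proof}

\begin{remark}
Proposition~\ref{pr:key}\,(ii) is the best possible enclosure for the non-real
spectrum in terms of $a$, $b$, $\alpha_-$ and $\delta_\pm$.  Indeed, if $z$,
$\alpha$, $\delta$ are as stated there, then the $2\times2$ matrix \eqref{M0} with
$A=\alpha$, $D=\delta$, $B=|\alpha-z|$ satisfies \eqref{ab} and has the eigenvalues
$z$ and $\ov z$.  The prescribed values of $\alpha_-$ and $\delta_\pm$ are realised
by adding a direct summand with $B=0$.
\end{remark}

\section{Variational principles}\label{sec:var}

\noindent
The eigenvalues of $\cM$ to the right of $\mu$ are characterised in
\cite[Theorem~5.6]{LS17} with the help of the forms
\[
  \frs(\lambda)[x] := \fra[x]-\lambda\|x\|^2
  +\bigl\langle(D-\lambda)^{-1}B^*x,B^*x\bigr\rangle,
  \qquad x\in\dom(\fra),\;\lambda>\mu.
\]
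These need not be monotone in $\lambda$, and the proof there appeals to the theory
of operator functions in \cite{EL04}.  We show that a scalar factor makes them
monotone; the factor is suggested by the estimate for $\frs'$ in
\cite[Lemma~5.2]{LS17}.  One can then use the familiar method of following the
zeros of the min-max values; cf.\ \cite{BEL00,DES00}.  Put $c:=\delta_++b$, so that
$\mu=c+\varrho$.

\begin{lemma}\label{le:mono}
For $\lambda>\mu$ one has
\begin{equation}\label{deft}
  \frt(\lambda)[x] := \frac{\lambda-\delta_+}{\lambda-c}\,\frs(\lambda)[x]
  = \frh(\lambda)[x]-\varphi(\lambda)\|x\|^2,
\end{equation}
where $\varphi$ is continuous and increases strictly to $\infty$, and where the
$\frh(\lambda)$ are closed non-negative forms on $\dom(\fra)$ with
\begin{equation}\label{mono}
  \frh(\lambda') \le \frh(\lambda)
  \le \Bigl(\frac{\lambda'-c}{\lambda-c}\Bigr)^2\frh(\lambda'),
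  \qquad \mu<\lambda\le\lambda'.
\end{equation}
\end{lemma}

\begin{proof}
Set
\begin{align*}
  \frr(\lambda)[x] &:= \bigl(a\|x\|^2+b\fra[x]-\|B^*x\|^2\bigr)
  +\bigl\langle(\delta_+-D)(\lambda-D)^{-1}B^*x,B^*x\bigr\rangle, \\
  \frh(\lambda)[x] &:= \fra[x]-\alpha_-\|x\|^2+\frac{\frr(\lambda)[x]}{\lambda-c}\,,
  \qquad
  \varphi(\lambda) := \lambda+b-\alpha_-+\frac{\Delta}{\lambda-c}\,.
\end{align*}
Then \eqref{deft} follows from $(\lambda-c)(\lambda+b)+\Delta=\lambda(\lambda-\delta_+)+a$
and $(\delta_+-D)(\lambda-D)^{-1}=I+(\lambda-\delta_+)(D-\lambda)^{-1}$.  Moreover,
$\varphi'(\lambda)=1-\Delta/(\lambda-c)^2>0$.  Both summands of $\frr(\lambda)[x]$
are non-negative, and their sum is at most $a\|x\|^2+b\fra[x]$.  Hence
$\frh(\lambda)$ is non-negative and its form norm is equivalent to that of $\fra$,
so it is closed.  Finally, \eqref{mono} follows from the spectral theorem, since
$1\le(\lambda'-d)/(\lambda-d)\le(\lambda'-c)/(\lambda-c)$ for $d\le c$.
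\end{proof}

In particular, $\frs(\lambda)$ is the form of a self-adjoint operator $S(\lambda)$
that is bounded from below, the \emph{first Schur complement}.  Let
$\kappa_-(S(\lambda))$ be the dimension of its spectral subspace for $(-\infty,0)$.
For $x\ne0$ the function $\frt(\cdot)[x]$ is continuous and decreases strictly to
$-\infty$.  Let $p(x)$ be its zero in $(\mu,\infty)$, and $p(x):=-\infty$ if there
is none.  This is the generalised Rayleigh functional of \cite{LS17}, and
\begin{equation}\label{signp}
  \sgn\frs(\lambda)[x] = \sgn\bigl(p(x)-\lambda\bigr), \qquad \lambda>\mu.
\end{equation}

\begin{lemma}\label{le:equiv}
Let $\lambda>\mu$.  The kernels of $\cM-\lambda$ and $S(\lambda)$ have the same
dimension, and if one of these operators is Fredholm or invertible, then so is the
other.
\end{lemma}

\begin{proof}
For $\nu<\alpha_-$ put $H:=(A-\nu)^{-1/2}$ and $G:=B^*H$.  By \eqref{ab} we have
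$\|G\|^2\le b+(a+b\nu)_+/(\alpha_--\nu)$, and this bound tends to $b$ as
$\nu\to-\infty$.  Fix $\nu$ with $\|G\|^2<\lambda-\delta_+$.  Then
$Z:=D-\lambda+GG^*$ is uniformly negative and $Q:=I+G^*(D-\lambda)^{-1}G$ is
uniformly positive, with $Q^{-1}=I-G^*Z^{-1}G$.  Let $t:=\lambda-\nu$.  Since
$\frs(\lambda)[x]+t\|x\|^2=\langle QH^{-1}x,H^{-1}x\rangle$, the operator
$S(\lambda)+t$ has the inverse $R:=HQ^{-1}H$.

Lemma~\ref{le:fact}, with $z=\nu$ and with $D-t$ in place of $D$, shows that
$\cN:=\cM-\lambda+\diag(t,0)$ is invertible and
\[
  \cN^{-1} = \begin{pmatrix} I & -HG^* \\ 0 & I \end{pmatrix}
  \begin{pmatrix} H^2 & 0 \\ 0 & Z^{-1} \end{pmatrix}
  \begin{pmatrix} I & 0 \\ GH & I \end{pmatrix}.
\]
The upper left entry of this product is $R$.  As $I-tR=S(\lambda)R$, there is a
bounded operator $Y$ with
\[
  (\cM-\lambda)\cN^{-1} = I-\diag(t,0)\cN^{-1}
  = \begin{pmatrix} I & Y \\ 0 & I \end{pmatrix}
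  \begin{pmatrix} S(\lambda)R & 0 \\ 0 & I \end{pmatrix}.
\]
This proves the lemma, because $\cN^{-1}$ and $R$ are bijections onto $\dom(\cM)$
and $\dom(S(\lambda))$, respectively.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.6]{LS17}}]\label{th:var}
Suppose that Assumption~{\rm\ref{assump}} holds and that
$\kappa_-(S(\gamma))<\infty$ for some $\gamma>\mu$.  Then
$\lae:=\inf\bigl(\sigmaess(\cM)\cap(\mu,\infty)\bigr)>\mu$, where
$\inf\varnothing=\infty$, and $\sigma(\cM)\cap(\mu,\lae)$ consists of eigenvalues
that can accumulate only at $\lae$.

Let $\gamma_0\in(\mu,\lae)$, and let $(\lambda_n)_{n=1}^N$, $0\le N\le\infty$, be
the eigenvalues in $[\gamma_0,\lae)$ in non-decreasing order, each repeated
according to the dimension of its eigenspace.  Then
$\kappa:=\kappa_-(S(\gamma_0))$ is finite, and for $n\in\NN$, $n\le N$,
\begin{equation}\label{var}
  \lambda_n = \min_{\substack{\cL\subset\dom(\fra) \\ \dim\cL=\kappa+n}}\;
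  \max_{x\in\cL\setminus\{0\}} p(x)
  = \max_{\substack{\cL\subset\cH_1 \\ \dim\cL=\kappa+n-1}}\;
  \inf_{\substack{x\in\dom(\fra)\setminus\{0\} \\ x\perp\cL}} p(x).
\end{equation}
If $N<\infty$ and $\dim\cH_1=\infty$, then $\lae<\infty$, and for $n>N$ formula
\eqref{var} holds with $\lae$ in place of $\lambda_n$ and with $\inf$ and $\sup$ in
place of the outer $\min$ and $\max$.
\end{theorem}

\begin{proof}
For $\lambda>\mu$ and $k\in\NN$ let
\[
  \ell_k(\lambda) := \inf_{\substack{\cL\subset\dom(\fra) \\ \dim\cL=k}}\;
  \max_{\substack{x\in\cL \\ \|x\|=1}} \frt(\lambda)[x],
  \qquad \ell_\infty(\lambda) := \sup_{k\in\NN}\ell_k(\lambda).
\]
We apply the classical min-max principle (see, e.g.\ \cite[Section~4.5]{D95} and
\cite[Section~XIII.1]{RS78}) to the operator associated with $\frt(\lambda)$, which
is a positive multiple of $S(\lambda)$.  It states that $\ell_\infty(\lambda)$ is
the infimum of the essential spectrum, and that the $\ell_k(\lambda)$ below
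$\ell_\infty(\lambda)$ are the eigenvalues below it, counted with multiplicities.
It also states that, for $k\le\dim\cH_1$, the number $\ell_k(\lambda)$ is the
supremum over all $(k-1)$-dimensional $\cL\subset\cH_1$ of the infimum of
$\frt(\lambda)[x]$ over unit vectors $x\in\dom(\fra)\cap\cL^\perp$.

The non-negative functions $\ell_k+\varphi$, $1\le k\le\infty$, inherit the
inequalities \eqref{mono}.  So each $\ell_k$ is either identically $\infty$, or it
is continuous and decreases strictly to $-\infty$.  Hence there are
$\Lambda_k\in[\mu,\infty]$ with
\begin{equation}\label{signl}
  \sgn\ell_k(\lambda) = \sgn(\Lambda_k-\lambda), \qquad \lambda>\mu,
\end{equation}
and $\Lambda_k\uparrow\Lambda_\infty$ because $\ell_k\uparrow\ell_\infty$.  By
assumption $\ell_\infty(\gamma)\ge0$, i.e.\ $\Lambda_\infty\ge\gamma>\mu$.  For
$\mu<\lambda<\Lambda_\infty$ the operator $S(\lambda)$ is Fredholm, and
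\[
  \dim\ker S(\lambda) = \#\{k:\Lambda_k=\lambda\}, \qquad
  \kappa_-(S(\lambda)) = \#\{k:\Lambda_k<\lambda\} < \infty;
\]
being self-adjoint, it is invertible if its kernel is trivial.  If
$\Lambda_\infty<\infty$, then $S(\Lambda_\infty)$ is not Fredholm.  By
Lemma~\ref{le:equiv} we therefore have $\lae=\Lambda_\infty$, and the spectrum of
$\cM$ in $(\mu,\lae)$ consists of the $\Lambda_k$ in this interval, with the right
multiplicities.  Thus $\Lambda_{\kappa+n}=\lambda_n$ for $n\le N$ and
$\Lambda_{\kappa+n}=\lae$ for $n>N$.  If $\dim\cH_1=\infty$, then $\ell_k$ and
$\Lambda_k$ are finite for all $k\in\NN$; so $N<\infty$ implies $\lae<\infty$.

It remains to prove \eqref{var} for $k:=\kappa+n$.  Let $m^+$ and $m^-$ be its two
variational expressions, with infima and suprema throughout.  Then $m^-\le m^+$,
because a $k$-dimensional space contains a non-zero vector orthogonal to any given
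$(k-1)$-dimensional space.  By \eqref{signl} and \eqref{signp}, for
$\lambda>\Lambda_k$ there is a $k$-dimensional space on which $p<\lambda$, and for
$\mu<\lambda<\Lambda_k$ there is a $(k-1)$-dimensional space on whose orthogonal
complement $p>\lambda$.  Hence $m^-=m^+=\Lambda_k$.  If $n\le N$, then the outer
extrema are attained at the spans of the first $k$ and the first $k-1$ eigenvectors
of $S(\Lambda_k)$, again by \eqref{signp}.  Finally, the supremum of $p$ on any
$k$-dimensional $\cL$ exceeds $\mu$.  It is attained because, for $\lambda>\mu$, the
set of unit vectors $x\in\cL$ with $p(x)\ge\lambda$, i.e.\ with
$\frs(\lambda)[x]\ge0$, is compact.
\end{proof}

\end{document}
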